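\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\grs}{{\mathfrak g_1^{rs}}}
\newcommand{\ars}{{\mathfrak a^{rs}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\tB}{{\widetilde B}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\Hess}{\on{Hess}}
\newcommand{\gr}{\on{gr}}

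\begin{document}
\title[Monodromy of Hessenberg varieties]{Monodromy of Hessenberg varieties for $(SL(N),SO(N))$, Hodge numbers, and canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Vilonen and Xue decomposed the monodromy representations of those Hessenberg families for $(SL(N),SO(N))$ which are families of complete intersections of quadrics. We obtain the decomposition for every Hessenberg family of this pair, in every degree, and for natural double covers of these families. The multiplicities are given by a formula involving Demazure--Lusztig operators and the canonical basis of the basic representation of $U_v(\widehat{\mathfrak{sl}}_2)$. The Hodge numbers of the summands are given by graded dimensions of simple modules over Hecke algebras at $-1$. We also determine which irreducible representations occur, and deduce the Hodge conjecture for very general Hessenberg varieties.
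\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
This paper determines the cohomology of the regular semisimple Hessenberg varieties of the split symmetric pair $(SL(N),SO(N))$, together with its monodromy and its Hodge numbers. The setting is as follows. Let $V=\bC^N$, $N\geq2$, with its standard symmetric form $Q$. Let $\fg_1$ be the space of self-adjoint operators on $V$, and $\grs$ the set of those with distinct eigenvalues. It is harmless to allow nonzero trace, and we do so. For a parabolic subgroup $P\subset SO(N)$ and a $P$-stable subspace $\Sigma\subset\fg_1$ containing the scalars, the Hessenberg varieties of \cite{GKM} are
\[
\Hess_x(P,\Sigma)=\{gP\in SO(N)/P\mid g^{-1}xg\in\Sigma\},\qquad x\in\fg_1 .
\]
They form a smooth projective family over $\grs$, so the equivariant fundamental group of $\grs$ acts on their cohomology. The problem is to decompose this representation.

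For odd $N$, Chen, Vilonen and Xue \cite[Theorems 4.1 and 4.2]{CVX} solve the problem for two series of pairs $(P,\Sigma)$ and for double covers of the resulting varieties. These varieties are complete intersections of quadrics. The proof rests on the work of Terasoma \cite{T}, and the summands, denoted $E_{ij}^N$ and $\widetilde E_{ij}^N$, come from hyperelliptic curves. Varieties of linear subspaces in an intersection of two quadrics are treated in \cite{CVX1,CVX3}. For general $(P,\Sigma)$ it is shown in \cite[\S5]{CVX2} that the cohomology is built from representations $V_{\alpha,\beta}$. Here $\alpha,\beta$ are partitions with distinct parts and $|\alpha|+|\beta|=N$. The representation $V_{\alpha,\beta}$ is induced from a tensor product $D_\alpha\otimes D_\beta$ of simple modules over Hecke algebras of symmetric groups at $-1$. That result does not give the multiplicities.

We compute the multiplicities for all $(P,\Sigma)$. Up to flag bundles, the families are indexed by shifted Young diagrams (Lemma \ref{classification}). To each family we attach an explicit polynomial $\Theta$, a sum over $S_N$ of terms obtained by applying Demazure--Lusztig operators to products over boxes; see \eqref{Theta}. Our main result, Theorem \ref{main}, states that the multiplicity $\mu^k_{\alpha,\beta}$ of $V_{\alpha,\beta}$ in $H^k$ is given by
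\[
\sum_k\mu^k_{\alpha,\beta}\,(-v)^k=\sum_{\bi,\bj}c_\alpha(\bi)\,c_\beta(\bj)\,\Theta[\bi,\bj].
\]
The $\Theta[\bi,\bj]$ are coefficients of $\Theta$. The $c_\alpha(\bi)$ do not depend on the family: they express a canonical basis vector of the basic representation of $U_v(\widehat{\mathfrak{sl}}_2)$ in terms of monomials in the Chevalley generators. The theorem also states that each copy of $V_{\alpha,\beta}$ is a Hodge substructure, with
\[
\sum_{p,p'}h^{p,p'}v^{p-p'}=\binom{N}{|\alpha|}\dim_vD_\alpha\cdot\dim_vD_\beta .
\]
Here $\dim_v$ refers to the grading of Khovanov--Lauda, Rouquier and Brundan--Kleshchev. Thus we obtain all Betti and Hodge numbers of all these Hessenberg varieties. The same statements hold for their double covers.

In Theorem \ref{occur} we show that $V_{\alpha,\beta}$ occurs in some Hessenberg variety exactly when the $2$-core of $\beta$ is empty and that of $\alpha$ has at most one box. Corollary \ref{HC} gives the Hodge conjecture for very general members of each family. The description by curves in \cite{CVX} does not extend to all families. A summand for which $\alpha$ or $\beta$ has three or more parts cannot be obtained from abelian varieties (Proposition \ref{nonabelian}), and one such summand appears for $N=7$.

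The multiplicity formula involves signs, and we do not have a positive counting rule like the one for ordinary Hessenberg varieties in type $A$ \cite{SW,BC}. We work equivariantly for $O(N)$. For odd $N$, the setting of \cite{CVX}, this gives the full answer for $SO(N)$. For even $N$ the representations $V_{\alpha,\alpha}$ split in two under $SO(N)$, and we determine only the sum of the two multiplicities.

The method is to send the eigenvalues of $x$ to infinity at different speeds and to compute the limit mixed Hodge structure twice. The first computation identifies the weight filtration on $D_\alpha\otimes D_\beta$ with the filtration by degree. It uses the isomorphism of \cite{BK1}. Hodge structures on related braid group representations have been studied by degeneration in \cite{BFM,BF}. The second computation is geometric. It uses the nearby cycle form of the Jacquet functor, due to Casian--Collingwood and Emerton--Nadler--Vilonen \cite{ENV} (see also \cite{CY}), and the orbit analysis of Lusztig and Vogan \cite{LV}. The link between Demazure--Lusztig operators and Schubert cells appears in \cite{AMSS}.

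In \S\ref{sec-Hess} we describe the families and the representations $V_{\alpha,\beta}$. The two computations of the limit occupy \S\ref{sec-Hecke} and \S\ref{sec-degeneration}. In \S\ref{sec-monodromy} we state and prove the main theorems. In \S\ref{sec-examples} we give examples and compare our notation with that of \cite{CVX}.

\section{Hessenberg varieties}\label{sec-Hess}
In this section we index the Hessenberg families by diagrams, define their double covers, and show that their monodromy is governed by Hecke algebras. Put $K=O(N)$ and $K^0=SO(N)$. Cohomology has rational coefficients.

\subsection{Diagrams}
Let $\cB$ be the variety of complete flags $F=(F_1\subset\cdots\subset F_N=V)$, and let
\[
\delta=\{(i,j)\mid 1\leq i\leq j,\ i+j\leq N\}.
\]
A \emph{diagram} is a subset $\lambda\subset\delta$ which, together with $(i,j)$, contains all $(i',j')\in\delta$ with $i'\leq i$ and $j'\leq j$. For a symmetric form $Q'$ on $V$ put
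\[
Z_\lambda(Q')=\{F\in\cB\mid Q'(F_i,F_j)=0\text{ for all }(i,j)\in\lambda\}.
\]
This is the zero locus of a section of the bundle dual to $\sum_{(i,j)\in\lambda}F_iF_j\subset S^2V$. That bundle is generated by $S^2V^*$, and the nondegenerate forms constitute an open $GL(V)$-orbit. By Bertini's theorem the section is therefore transverse to zero whenever $Q'$ is nondegenerate.

The variety $Z_\delta(Q)$ consists of the flags with $F_i^\perp=F_{N-i}$. It is the flag variety of $K^0$ for odd $N$, and two copies of it for even $N$. For $x\in\fg_1$ let $Q_x=Q(x\,\cdot,\cdot)$ and
\[
\Hess_{\lambda,x}=Z_\delta(Q)\cap Z_\lambda(Q_x).
\]
For $F\in Z_\delta(Q)$ let $\Sigma_\lambda(F)=\{x\in\fg_1\mid F\in Z_\lambda(Q_x)\}$.

\begin{lemma}\label{classification}
Let $\Sigma\subset\fg_1$ be stable under a Borel subgroup $B_K\subset K^0$. Suppose that $\Sigma$ contains the scalars and meets $\grs$. Then $\Sigma=\Sigma_\lambda(F)$ for a diagram $\lambda$ and a flag $F\in Z_\delta(Q)$ fixed by $B_K$.
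\end{lemma}
\begin{proof}
Choose a basis $b_1,\dots,b_N$ adapted to a fixed flag $F$, in which $Q$ is antidiagonal. Identify $\fg_1$ with $S^2V$, and let $\Sigma^\perp$ be the orthogonal complement for the trace form. The products $b_ib_j$ with $i+j\neq N+1$ span weight spaces, and a simple root vector lowers an index by one step. For $N=2n$ the indices $n,n+1$ are to be regarded as incomparable, each lying between $n-1$ and $n+2$.

An element of $\grs$ has no isotropic eigenvector. Hence $\Sigma^\perp$ contains no subspace $U\cdot U^\perp$ with $U\neq0$ isotropic. For $N=2n$ this excludes $b_n^2$ and $b_{n+1}^2$ from $\Sigma^\perp$. It also excludes nonzero vectors of weight zero. Indeed, such a vector is a traceless diagonal matrix $d$, so $d_i\neq d_{i+1}$ for some $i<N/2$, and the $B_K$-module generated by $d$ contains $F_iF_{N-i}$. Each remaining $b_ib_j$ with $i+j>N+1$ generates a module containing a nonzero vector of weight zero. So $\Sigma^\perp$ is spanned by the $b_ib_j$ for $(i,j)$ in a subset of $\delta$. This subset is a diagram, after exchanging $b_n$ and $b_{n+1}$ if necessary when $N=2n$.
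\end{proof}

If $P\supset B_K$ stabilizes $\Sigma$, then $\Hess_x(B_K,\Sigma)$ is a $P/B_K$-bundle over $\Hess_x(P,\Sigma)$. The graded multiplicities for the two families differ by the Poincar\'e polynomial of $P/B_K$. It is therefore enough to study the families $\Hess_\lambda$.

\subsection{Double covers}
Suppose that $(c,c)\notin\lambda$ and that $\lambda^+=\lambda\cup\{(c,c)\}$ is a diagram. Put
\[
\widetilde Z_\lambda(Q')=\{(F,l)\mid F\in Z_\lambda(Q'),\ l\in(F_c/F_{c-1})^*,\ Q'|_{F_c}=l^2\}.
\]
This is a double cover of $Z_\lambda(Q')$ branched along $Z_{\lambda^+}(Q')$. It is smooth for nondegenerate $Q'$.

From now on $Z$ stands for either $Z_\lambda$ or $\widetilde Z_\lambda$, and $\pi:\cX\to\fg_1$ is the $K$-equivariant projective family with fibers
\[
\cX_x=Z_\delta(Q)\times_\cB Z(Q_x).
\]
The total space $\cX$ is smooth. In the first case it is a vector bundle over $Z_\delta(Q)$, and in the second case one extracts the square root of a linear coordinate on this bundle. At a point over $(F,x)$, the image of $d\pi$ contains $[\on{Lie}K,x]$ and $\Sigma_\delta(F)$. Since $\Sigma_\delta(F)^\perp$ consists of nilpotent operators,
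\begin{equation}\label{conormal}
\xi\perp\on{Im}d\pi\quad\Longrightarrow\quad\xi\text{ is nilpotent and }[x,\xi]=0.
\end{equation}
In particular $\pi$ is smooth over $\grs$.

\subsection{The quadratic relation}
Let $\ars\subset\grs$ be the set of diagonal elements, with a base point $a$ satisfying $0<a_1<\cdots<a_N$. Let $M=\{\pm1\}^N\subset K$, with its standard generators $\tau_1,\dots,\tau_N$. Then
\[
\tB:=\pi_1^K(\grs,a)=M\rtimes B_N.
\]
The generator $\sigma_r$ of the braid group $B_N$ is the half twist of $a_r,a_{r+1}$, closed up by the permutation matrix. The pure braid group is $\pi_1(\ars,a)$. The following relation is known from \cite{CVX2,GVX}. We prove it because the signs matter below.

\begin{lemma}\label{quadratic}
On $H^k(\cX_a)$ one has $\sigma_r^2-(\tau_r+\tau_{r+1})\sigma_r+1=0$.
\end{lemma}
\begin{proof}
Take a diagonal matrix whose only coincidence is $a_r=a_{r+1}$. Add to it the blocks $\left(\begin{smallmatrix}p&p'\\p'&-p\end{smallmatrix}\right)$ in positions $r,r+1$, with $s_\pm=p\pm\sqrt{-1}\,p'$ small. This gives a bidisc $S\subset\fg_1$. A nilpotent $\xi\in\fg_1$ commuting with a point of $S$ is itself a block of this form. By \eqref{conormal}, $S$ is transverse to $\pi$, and the singular support of $(R\pi_*\bQ)|_S$ lies in the union of the zero section and the conormal bundles of the axes $s_\pm=0$.

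Thus the perverse cohomology sheaves of $(R\pi_*\bQ)|_S$ are constructible along the coordinate cross, and $T_0^*S$ does not occur in their characteristic cycles. Their iterated vanishing cycles along $s_+$ and $s_-$ are therefore zero \cite{GGM}. If $\gamma_\pm$ are the loops around the axes, then $(\gamma_+-1)(\gamma_--1)$ factors through these vanishing cycles, so it is zero.

The eigenvalues of the block are $\pm\sqrt{s_+s_-}$, and rotation by $\theta$ multiplies $s_\pm$ by $e^{\pm2\sqrt{-1}\theta}$. So $\gamma_\pm$ is the half twist closed up by a rotation by $\pm\pi/2$. In other words $\{\gamma_+,\gamma_-\}=\{\sigma_r\tau_r,\sigma_r\tau_{r+1}\}$. Expanding the product gives the relation.
\end{proof}

\subsection{The representations $V_{\alpha,\beta}$}\label{reps}
The elements $g_r=\sigma_r\tau_r$ satisfy the braid relations. Let $H$ be a finite-dimensional representation of $\tB$ satisfying the relation of Lemma \ref{quadratic}. On an eigenspace of $M$ where $\tau_r=\tau_{r+1}$ we have $(g_r-1)^2=0$. On one where $\tau_r=-\tau_{r+1}$ we have $\sigma_r^2=-1$ and $g_r^2=1$.

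Let $\cH_m$ be the quotient of $\bQ[B_m]$ by the relations $(g_r-1)^2=0$. This is the Hecke algebra of $S_m$ at $-1$, with standard generators $-g_r$. Its simple modules $D_\alpha$ are absolutely simple and are indexed by the partitions $\alpha$ of $m$ with distinct parts. Its blocks are indexed by $2$-cores.

Let $\chi_m$ be the character of $M$ which is $1$ on $\tau_1,\dots,\tau_m$ and $-1$ on the other $\tau_r$. Its stabilizer in $\tB$ is generated by $M$, the $g_r$ with $r\neq m$, and $g_m^2$. Hence $H$ is the sum over $0\leq m\leq N$ of the representations induced from the $\cH_m\otimes\cH_{N-m}$-modules $H_{\chi_m}$. As in \cite[\S2.3]{CVX2}, let $V_{\alpha,\beta}$ be the representation induced from $D_\alpha\otimes D_\beta$, where $|\alpha|=m$ and $|\beta|=N-m$. The $V_{\alpha,\beta}$ are irreducible and pairwise non-isomorphic. By Deligne's semisimplicity theorem,
\begin{equation}\label{mult}
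H^k(\cX_a)\cong\bigoplus_{\alpha,\beta}V_{\alpha,\beta}^{\oplus\mu^k_{\alpha,\beta}}
\end{equation}
for some integers $\mu^k_{\alpha,\beta}$. The representations $V_{\alpha,\beta}$ and $V_{\beta,\alpha}$ have the same restriction to $\tB^0=\pi_1^{K^0}(\grs,a)$, and it is irreducible if $\alpha\neq\beta$.

Let $\Lambda_r=\sigma_{r-1}\cdots\sigma_1\sigma_1\cdots\sigma_{r-1}$ be the loop in which $a_r$ turns once around the origin, and put
\[
L_r=(-1)^{r-1}\Lambda_r .
\]
On $H_{\chi_m}$ we have $L_1=1$ and $L_{r+1}=-g_rL_rg_r$ for $r\neq m$. Applying $\sigma_r^2=-1$ successively for $r=1,\dots,m$ gives $L_{m+1}=1$. So the $L_r$ act on $H_{\chi_m}$ as the Jucys--Murphy elements of the two Hecke algebras, and they have eigenvalues $\pm1$. They have eigenvalues $\pm1$ on all of $H$, because $\sigma_r$ interchanges $L_r$ and $L_{r+1}$ wherever $\tau_r=-\tau_{r+1}$.

\section{Hecke algebras at $-1$ and limit Hodge structures}\label{sec-Hecke}
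In this section we recall the grading on $D_\alpha$ and show that it describes a limit mixed Hodge structure.

\subsection{The grading}\label{grading}
Let $I=\bZ/2\bZ$. For $\bi\in I^m$ let $e(\bi)\in\cH_m$ be the projector to the generalized eigenspace on which each $L_r$ has eigenvalue $(-1)^{i_r}$. By \cite[\S4]{BK1}, $\cH_m$ is generated by the $e(\bi)$ and by elements $y_r,\psi_r$ with
\begin{equation}\label{BK}
\begin{gathered}
y_re(\bi)=(1-(-1)^{i_r}L_r)e(\bi),\\
\psi_re(\bi)=e(s_r\bi)\psi_r=(-g_r+P_{r,\bi})P'_{r,\bi}\,e(\bi).
\end{gathered}
\end{equation}
Here $P_{r,\bi},P'_{r,\bi}$ are power series in $y_r,y_{r+1}$, and $P'_{r,\bi}$ is invertible. The algebra is graded by
\[
\deg e(\bi)=0,\qquad\deg y_r=2,\qquad
\deg\psi_re(\bi)=\begin{cases}-2&i_r=i_{r+1},\\ \phantom{-}2&i_r\neq i_{r+1}.\end{cases}
\]
Write $\dim_vU=\sum_d(\dim U_d)v^d$ for a graded space $U$. Each $D_\alpha$ has a grading for which all $\dim_ve(\bi)D_\alpha$ are invariant under $v\mapsto v^{-1}$.

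Let $|0\rangle$ be the highest weight vector of the basic representation of $U_v(\widehat{\mathfrak{sl}}_2)$, and let $\{G(\alpha)\}$ be its canonical basis. The graded form of Ariki's theorem, proved in \cite[\S\S4--5]{BK2}, identifies this basis with the indecomposable projective modules. Equivalently,
\begin{equation}\label{Ariki}
f_{i_m}\cdots f_{i_1}|0\rangle=\sum_\alpha\bigl(\dim_ve(\bi)D_\alpha\bigr)G(\alpha).
\end{equation}
Fix expressions
\[
G(\alpha)=\sum_\bi c_\alpha(\bi)f_{i_m}\cdots f_{i_1}|0\rangle,\qquad c_\alpha(\bi)\in\bQ(v),
\]
in which $\bi$ runs over the orderings of the residues of the boxes of $\alpha$. The algorithm of \cite{LLT} provides such expressions. It starts from the ladder monomial $\cdots f_0^{(l_3)}f_1^{(l_2)}f_0^{(l_1)}|0\rangle$, where $l_d$ counts the boxes on the $d$th antidiagonal of $\alpha$; this monomial contains $G(\alpha)$ with coefficient one. By \eqref{Ariki},
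\begin{equation}\label{dual}
\sum_\bi c_\alpha(\bi)\dim_ve(\bi)D_{\alpha'}=\begin{cases}1&\alpha=\alpha',\\0&\alpha\neq\alpha'.\end{cases}
\end{equation}

\subsection{The limit}\label{limit}
We use the following results of Schmid and Cattani--Kaplan \cite{Sc,CK}. Consider a polarizable rational variation of Hodge structure of weight $\omega$, with quasi-unipotent local monodromy, on the complement of a normal crossing divisor with chosen equations.
\begin{enumerate}
\item[(H1)] Along each stratum it has a limit, which is a variation of mixed Hodge structure with polarizable graded pieces. Let $\sN_p$ be the logarithms of the unipotent parts of the monodromies around the components containing the stratum. The weight filtration is the monodromy filtration, centered at $\omega$, of any $\sum c_p\sN_p$ with all $c_p>0$. The $\sN_p$ are morphisms of type $(-1,-1)$, and the semisimple parts of these monodromies are automorphisms.
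\item[(H2)] Limits can be taken in stages. Suppose that a point stratum lies in the closure of a curve stratum. Then the weight filtration at the point is the monodromy filtration relative to the weight filtration along the curve. The limit at the point induces on each graded piece along the curve its own limit mixed Hodge structure.
\end{enumerate}

Put $\zeta_0=1/a_1$ and $\zeta_p=a_p/a_{p+1}$ for $1\leq p<N$. The region $0<|\zeta_p|<1$ lies in $\ars$, and the loop around $\zeta_p=0$ is $\prod_{r>p}\Lambda_r^{-1}$. By \emph{the limit} of a variation on $\ars$ we mean its limit at $\zeta=0$.

Let $D=D_\alpha\otimes D_\beta$, $|\alpha|=m$, regarded as the $\chi_m$-eigenspace of $V_{\alpha,\beta}$. It is a graded space and a representation of $\pi_1(\ars,a)$. For $r\neq m$ the pure braid $\sigma_r^2$ acts on it as $2g_r-1$. So for fixed $m$ these representations are absolutely irreducible and pairwise non-isomorphic.

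\begin{prop}\label{weight=degree}
Let $\bD$ be a polarizable rational variation of Hodge structure of weight $\omega$ on $\ars$ with monodromy $D$. Its limit has weight filtration
\[
W_kD=\bigoplus_{d\geq\omega-k}D_d,
\]
and every nonzero $\gr^W_kD$ is of type $(k/2,k/2)$.
\end{prop}

\subsection{Proof of Proposition \ref{weight=degree}}
For even $d$, let $\cE_d\subset\on{End}(D)$ be the space of operators which map each $W_k$ into $W_{k-d}$ and induce maps $\gr_k^W\to\gr^W_{k-d}$ of Hodge type $(-d/2,-d/2)$. Then $\cE_d\cE_{d'}\subset\cE_{d+d'}$ and $\cE_{d+2}\subset\cE_d$. We denote the generators of $\cH_m\otimes\cH_{N-m}$ by $e(\bi)$ for $\bi\in I^N$, $y_r$, and $\psi_r$ for $r\neq m$.

\begin{lemma}\label{homogeneous}
An element of degree $d$ of $\cH_m\otimes\cH_{N-m}$ acts on $D$ by an element of $\cE_d$.
\end{lemma}
\begin{proof}
By (H1), $e(\bi)\in\cE_0$ and $y_r\in\cE_2$. It remains to treat $\psi_re(\bi)$.

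Fix $r\neq m$ and consider the curve $C=\{\zeta_p=0\text{ for }p\neq r,\ \zeta_r\neq0,1\}$. Near $C$ and its two finite punctures, the boundary is the normal crossing divisor $(\zeta_r-1)\prod_p\zeta_p=0$. Let $\bD'$ be the limit of $\bD$ along $C$, with weight filtration $W'$. Its monodromy is $\prod_{p>r}\Lambda_p^{-1}$ around $0$ and $2g_r-1$ around $1$.

Up to sign, the loops around the divisors $\zeta_p=0$, $p\neq r$, generate the same group as $L_rL_{r+1}$ and the $L_p$ with $p\neq r,r+1$. By (H1) a joint generalized eigenspace of these elements is a direct summand of $\bD'$, and they act by scalars on its $\gr^{W'}$. We restrict to one such summand. On $\gr^{W'}$ the monodromy along $C$ then generates the same algebra as $g_r,L_r,L_{r+1}$. Since $\gr^{W'}$ is a polarizable variation on an algebraic curve, it is a semisimple module over this algebra.

That algebra is a quotient of the affine Hecke algebra of $GL(2)$ at $-1$. Recall its simple modules with eigenvalues $\pm1$. Those with $i_r\neq i_{r+1}$ have dimension one, and $g_r=1$ on them. For each value of $i_r=i_{r+1}$ there is one simple module. It has dimension two, and $L_{r+1}$ acts on it as a single Jordan block.

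\emph{The case $i_r\neq i_{r+1}$.} Here $\gr^{W'}$ has finite monodromy, so its Hodge structure is locally constant. By (H2) the weight filtrations at $0$ and at $1$ both equal $W'$. By (H1) at the point $1$, the operator $\log\sigma_r^2=2(g_r-1)$ lowers $W'$ by two and has type $(-1,-1)$ on the graded pieces. By local constancy the same holds at $0$. So $g_r-1$ lies in $\cE_2$ on this summand. As $e(s_r\bi)e(\bi)=0$, formula \eqref{BK} gives
\[
\psi_re(\bi)=-e(s_r\bi)(g_r-1)P'_{r,\bi}\,e(\bi)\in\cE_2.
\]

\emph{The case $i_r=i_{r+1}$.} Here all Jordan blocks of $\sN_r$ on $\gr^{W'}$ have size two. By (H2), $\gr_k^{W'}$ has weights $k\pm1$ for $W$. Hence
\[
W_k\subset W'_{k+1}\subset W_{k+2}.
\]
As $g_r$ preserves $W'$, it maps $W_k$ into $W_{k+2}$, and $W'_k$ into $W_{k+1}$. The induced map on graded pieces is therefore the composition
\[
\gr_k^W\twoheadrightarrow\gr_k^W\gr_{k+1}^{W'}\longrightarrow\gr_{k+2}^W\gr_{k+1}^{W'}\hookrightarrow\gr_{k+2}^W .
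\]
The outer maps are morphisms of Hodge structures. The middle one is the map $\on{Im}\sN_r\to\on{Coker}\sN_r$ induced by $g_r$. On a sum of copies of one two-dimensional module, it is a rational multiple of the inverse of $\sN_r:\on{Coker}\sN_r\to\on{Im}\sN_r$. So it has type $(1,1)$ on the image of $e(\bi)$. Thus $g_re(\bi)\in\cE_{-2}$, and $\psi_re(\bi)\in\cE_{-2}$ by \eqref{BK}.
\end{proof}

The map $\cH_m\otimes\cH_{N-m}\to\on{End}(D)$ is graded and surjective. Hence $\on{End}(D)$ lies in even degrees and $\on{End}(D)_d\subset\cE_d$.

For $0\neq b\in D$, let $\deg b$ be the lowest degree of a nonzero component of $b$, and let $\on{wt}b$ be the least $k$ with $b\in W_k$. For any nonzero $b,b'$ there is an endomorphism taking $b$ to $b'$ whose components all have degree at least $\deg b'-\deg b$. Therefore
\[
\on{wt}b'+\deg b'\leq\on{wt}b+\deg b.
\]
So $\on{wt}b+\deg b$ is constant. The constant is $\omega$, since the weights are symmetric about $\omega$ and the degrees about $0$. This gives the formula for $W$.

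Every linear endomorphism of $\gr_k^WD$ is now induced by an element of $\on{End}(D)_0\subset\cE_0$, so it preserves the Hodge decomposition. Hence $\gr_k^WD$ has a single Hodge type, which must be $(k/2,k/2)$. This proves the proposition.

\section{Degeneration of Hessenberg varieties and their double covers}\label{sec-degeneration}
In this section we compute the limit of the cohomology of $\cX_a$ geometrically.

\subsection{The polynomial $\Theta$}\label{notation}
The Demazure--Lusztig operators act on $\bZ[z_1^{\pm1},\dots,z_N^{\pm1}][[q]]$ by
\[
\sT_r\phi=\frac{(q-1)z_r\,\phi+(z_r-qz_{r+1})\,s_r\phi}{z_r-z_{r+1}},
\]
where $s_r$ exchanges $z_r$ and $z_{r+1}$. For a reduced word $w=s_{r_1}\cdots s_{r_l}$ in $S_N$ put $\sT_w=\sT_{r_1}\cdots\sT_{r_l}$. Let
\[
\phi_\lambda=\prod_{(i,j)\in\lambda}\frac{1-z_iz_j}{1-qz_iz_j},\qquad
\widetilde\phi_\lambda=\frac{(1+z_c)(1-qz_c)}{1-qz_c^2}\,\phi_\lambda .
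\]
We write $\phi=\phi_\lambda$ if $Z=Z_\lambda$, and $\phi=\widetilde\phi_\lambda$ if $Z=\widetilde Z_\lambda$.

Let $t_r$ and $u_r$ be the coordinate characters of the two factors of $M\times M$, so that $t_r^2=u_r^2=1$. Let $A_w(\phi)$ be the result of substituting $z_r=t_r$ in $\sT_w\phi$. It is a polynomial in $q$ by Lemma \ref{cells} below. Let $A_w^*(\phi)$ be obtained from $A_w(\phi)$ by
\[
q\mapsto q^{-1},\qquad t_r\mapsto t_{N+1-r}\,u_{N+1-r}.
\]
With $w_0$ the longest element of $S_N$, define
\begin{equation}\label{Theta}
\Theta=\sum_{w\in S_N}q^{\ell(w_0w)-|\lambda|}\,A_w(\phi_\delta)\,A^*_{w_0w}(\phi).
\end{equation}

For a mixed Hodge structure $H$ with an action of a finite group put
\[
E(H)=\sum_{p,p'}[\gr_F^p\gr^W_{p+p'}H]\,q_1^pq_2^{p'},
\]
with coefficients in the character ring. For graded $H$ take the alternating sum. We set $q=q_1q_2$.

Let $H^k_{\lim}$ be the limit of $R^k\pi_*\bQ|_{\ars}$. We let the first factor of $M\times M$ act on it through $K$. In the second factor, $\tau_r$ acts as the semisimple part of $\Lambda_r$.

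\begin{prop}\label{character}
$E(H^*_{\lim})=\Theta$.
\end{prop}

\subsection{Intersections with Schubert cells}
Let $F^0$ be the coordinate flag, let $B,B^-\subset GL(V)$ be the upper and lower triangular subgroups, and put $C_w=BwF^0$ and $C^w=B^-wF^0$. We have $\on{Lie}K+\on{Lie}B=\mathfrak{gl}(V)$. So a $K$-equivariant map and a $B$-equivariant map from smooth varieties to $\cB$ are always transverse. The same holds for $B^-$.

Call a monomial $\prod_{r\in S}t_r$ \emph{balanced} if $S$ has as many even elements as odd ones.

\begin{lemma}\label{cells}
We have $E\bigl(H_c^*(C_w\times_\cB Z(Q))\bigr)=A_w(\phi)$. For every diagram $\lambda$, only balanced monomials occur in $A_w(\phi_\lambda)$.
\end{lemma}
\begin{proof}
For any word $(r_1,\dots,r_l)$ let $Y$ be the Bott--Samelson variety of sequences $(F^0,F^1,\dots,F^l)$ in which $F^{j-1}$ and $F^j$ agree outside position $r_j$. It maps to $\cB$ by $F^l$. The fiber product $Y_Z=Y\times_\cB Z(Q)$ is smooth and projective.

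Over $C_w$ the variety $Y$ is a product, equivariantly for the diagonal torus. The fiber is paved by affine spaces, and its $E$-polynomial is the coefficient of $T_w$ in the element $\prod_j(T_{r_j}+1)$ of the Hecke algebra with parameter $q$. So the $\bZ[q]$-linear map $T_w\mapsto E(H_c^*(C_w\times_\cB Z(Q)))$ takes this element to $E(H^*(Y_Z))$. Each $T_w$ is an integral combination of such elements. It therefore suffices to prove the following statements.
\begin{enumerate}
\item[(a)] $H^*(Y_Z)$ has only Hodge types $(p,p)$.
\item[(b)] If $Z=Z_\lambda$, only balanced characters of $M$ occur in $H^*(Y_Z)$.
\item[(c)] $\sum_p(-q)^p\chi(Y_Z,\Omega^p)=\bigl((\sT_{r_1}+1)\cdots(\sT_{r_l}+1)\phi\bigr)\big|_{z=t}$.
\end{enumerate}

For (c), identify the $GL(V)$-equivariant $K$-theory of $\cB$ with $\bZ[z^{\pm1}]$ by $z_r=[F_r/F_{r-1}]$. The conormal bundle of $Z_\lambda(Q)$ has class $\sum_{(i,j)\in\lambda}z_iz_j$. By the Koszul resolution and the conormal sequence, the left side of (c) equals $\chi(Y,\phi\cdot\sum_p(-q)^p\Omega_Y^p)$. For the double cover one uses in addition that the cotangent class changes by $z_c-z_c^2$, and that the structure sheaf pushes forward to $1+z_c$. Now push forward along the tower of $\bP^1$-bundles $Y$. A step of type $r$ has relative cotangent class $z_r/z_{r+1}$, and it acts by
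\[
\phi\longmapsto(1+s_r)\Bigl(\frac{1-qz_r/z_{r+1}}{1-z_r/z_{r+1}}\,\phi\Bigr)=(\sT_r+1)\phi .
\]
Restriction to $F^0$ sets $z=t$. This proves (c).

For (a) and (b) we argue as in \cite{LV}. Each flag $F$ has an adapted basis in which $Q$ is the permutation matrix of an involution $\iota$, and $\iota$ determines the $K$-orbit of $F$. Let $p_1<\cdots<p_n$ be the fixed points of $\iota$. The stabilizer $K_F$ acts on $F_{p_j}/F_{p_j-1}$ by a sign $\epsilon_j$, and these signs identify $\pi_0(K_F)$ with $\{\pm1\}^n$. Call $\prod_{j\in S}\epsilon_j$ balanced if $S$ has as many even elements as odd ones.

Consider two properties of a projective $K$-equivariant map $f:T\to\cB$. The first is that the cohomology of every fiber has only types $(p,p)$. The second is that it contains only balanced characters. The map $Z(Q)\to\cB$ has the first property, and $Z_\lambda(Q)\to\cB$ has both. We claim that each property passes from $f$ to the map whose fiber over $F$ is $f^{-1}(L)$, where $L\cong\bP^1$ consists of the flags agreeing with $F$ outside position $r$. Iterating and taking the fiber over $F^0$ then gives (a) and (b).

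To prove the claim, stratify $L$ by the orbits of its stabilizer $K_L$. If $\iota$ does not preserve $\{r,r+1\}$, the orbits are a point and an affine line, and $f$ is a product over the line. For every $F'\in L$ we have $\pi_0(K_{F'})=\pi_0(K_L)$, with the same ordered list of signs. The claim follows in this case.

If $\iota$ preserves $\{r,r+1\}$, then $K_L$ acts on $F_{r+1}/F_{r-1}$ through $O(2)$. The orbits are the pair of isotropic lines and its complement $\bC^*$. Over $\bC^*$ the map $f$ becomes a product on the double cover $SO(2)\to\bC^*$. This shows that the first property is inherited. Moreover, only the part of $Rf_*\bQ|_{\bC^*}$ on which $-1\in SO(2)$ acts trivially has cohomology. Its characters involve both or neither of the two adjacent signs at positions $r,r+1$. The same is true of a character of $\pi_0(K_L)$ restricted to the stabilizer of a point of $\bC^*$. Deleting or inserting two adjacent signs, both used or both unused, does not affect whether a character is balanced. So the second property is inherited too.
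\end{proof}

\subsection{Proof of Proposition \ref{character}}
Let $\gamma\in M$. Choose integers $0<n_1<\cdots<n_N$ with $\gamma=\on{diag}((-1)^{n_r})$, and put $a(s)=\on{diag}(s^{-n_r})$ and $Q_s=Q_{a(s)}$. By (H1), the limit along this curve as $s\to0$ is $H^*_{\lim}$, and the semisimple part of its monodromy is $(1,\gamma)$. It suffices to compute the trace of $(\tau,\gamma)$ for each $\tau\in M$.

Let $\cG$ be the direct image on $\cB\times\bC^*$ of the constant sheaf of the family $Z(Q_s)$. Let $J=\Psi_s\cG$ be its complex of nearby cycles at $s=0$, with no shift. We regard these as complexes of mixed Hodge modules \cite{Sa}. The base change maps below are morphisms of such complexes, and they commute with $M$ and with the monodromy. That they are isomorphisms can be checked topologically.

\emph{Step 1.} Let $T\subset\cB$ be a smooth locally closed subvariety transverse to all cells $C_w$. We show that
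\begin{equation}\label{restrict}
J|_T\xrightarrow{\ \sim\ }\Psi_s(\cG|_{T\times\bC^*}),
\end{equation}
and that $J$ has constant cohomology sheaves on each $C_w$.

The Lie algebra $\mathfrak{so}(Q_s)$ is spanned by the matrices $E_{ij}-s^{n_j-n_i}E_{ji}$ with $i<j$. For $\eta$ in the space $\mathfrak n$ of strictly upper triangular matrices, let $\eta(s)\in\mathfrak{so}(Q_s)$ be the element with upper triangular part $\eta$. It is polynomial in $s$, and $\eta(0)=\eta$. By transversality, the holomorphic map
\[
\mathfrak n\times T\times\bC\to\cB\times\bC,\qquad(\eta,F,s)\mapsto(\exp(\eta(s))F,s)
\]
is a submersion along $\{0\}\times T\times\{0\}$. It pulls $\cG$ back to $\bQ_{\mathfrak n}\boxtimes\cG|_{T\times\bC^*}$. By smooth base change it pulls $J$ back to $\bQ_{\mathfrak n}\boxtimes\Psi_s(\cG|_{T\times\bC^*})$ near $\eta=0$. This gives \eqref{restrict}. For $T=\cB$ it shows that the cohomology sheaves of $J$ are locally constant on $C_w$. They are admissible variations on an affine space, so they are constant.

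\emph{Step 2.} We show that the stalk of $J$ at $wF^0$ has cohomology
\begin{equation}\label{stalk}
H^*(J_w)\cong H^*(C^w\times_\cB Z(Q)),
\end{equation}
with $(\tau,\gamma)$ acting on the right as $\tau\gamma$. The cell $C^w$ is transverse to all $B$-orbits, so by Step 1 we may restrict $\cG$ to it. For the projection $f:C^w\times\bC^*\to\bC^*$ we have natural maps
\begin{equation}\label{basechange}
\Psi_sRf_*(\cG|_{C^w\times\bC^*})\to R\Gamma(C^w,J)\to J_w .
\end{equation}
The matrix $h=\on{diag}(s^{n_r/2})$ preserves $C^w$ and carries $Z(Q)$ to $Z(Q_s)$. So the family $C^w\times_\cB Z(Q_s)$ becomes constant after extracting $\sqrt s$, and its monodromy is $\gamma$. Hence the first term of \eqref{basechange} has the cohomology stated in \eqref{stalk}.

The matrix $h$ scales linear coordinates on $C^w$ by positive powers of $s$. Let $O$ be a small ball around $wF^0$, for a norm which is homogeneous under this scaling. The composition \eqref{basechange} is restriction from $C^w\times_\cB Z(Q_s)$ to $O\times_\cB Z(Q_s)$, for very small $s$. After applying $h^{-1}$, it is restriction from $C^w\times_\cB Z(Q)$ to the part lying over a very large ball. This inclusion is a homotopy equivalence, because a proper semialgebraic function is a trivial fibration near infinity. This proves \eqref{stalk}.

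\emph{Step 3.} By proper base change and Step 1 with $T=Z_\delta(Q)$, we have $H^*_{\lim}=H^*(Z_\delta(Q),J)$. Decomposing along the cells gives
\[
E(H^*_{\lim})(\tau,\gamma)=\sum_wE\bigl(H_c^*(C_w\cap Z_\delta(Q))\bigr)(\tau)\cdot E\bigl(H^*(C^w\times_\cB Z(Q))\bigr)(\tau\gamma).
\]
The first factor is $A_w(\phi_\delta)$ by Lemma \ref{cells}. The variety in the second factor is smooth of pure dimension $\ell(w_0w)-|\lambda|$. The permutation matrix $w_0\in K$ identifies it with $C_{w_0w}\times_\cB Z(Q)$ and reverses the coordinates of $M$. By Poincar\'e duality and Lemma \ref{cells}, the second factor is $q^{\ell(w_0w)-|\lambda|}A^*_{w_0w}(\phi)$ evaluated at $(\tau,\gamma)$. This proves the proposition.

\section{Monodromy of arbitrary Hessenberg families}\label{sec-monodromy}
In this section we compare the two descriptions of the limit. For $\bi=(i_1,\dots,i_m)\in I^m$ and $\bj=(i_{m+1},\dots,i_N)\in I^{N-m}$, let $\Theta[\bi,\bj]$ be the coefficient of
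\begin{equation}\label{monomial}
t_{m+1}\cdots t_N\prod_{r=1}^Nu_r^{\,i_r+r-1}
\end{equation}
in the polynomial \eqref{Theta}, with $q=v^2$.

\begin{thm}\label{main}
Let $\lambda$ be any diagram, and let $\cX$ be the family $\Hess_\lambda$ or its double cover.
\begin{enumerate}
\item The multiplicity $\mu^k_{\alpha,\beta}$ of $V_{\alpha,\beta}$ in $H^k(\cX_a)$ is given by
\[
\sum_k\mu^k_{\alpha,\beta}\,(-v)^k=\sum_{\bi\in I^{|\alpha|},\ \bj\in I^{|\beta|}}c_\alpha(\bi)\,c_\beta(\bj)\,\Theta[\bi,\bj].
\]
\item Every subrepresentation of $H^k(\cX_a)$ underlies a subvariation of Hodge structure. One that is isomorphic to $V_{\alpha,\beta}$ has Hodge numbers
\[
\sum_ph^{p,k-p}\,v^{2p-k}=\binom N{|\alpha|}\dim_vD_\alpha\cdot\dim_vD_\beta .
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{occur}
The representation $V_{\alpha,\beta}$ occurs in $H^*(\Hess_{\lambda,a})$ for some diagram $\lambda$ if and only if the $2$-core of $\beta$ is empty and the $2$-core of $\alpha$ has at most one box.
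\end{thm}

\begin{cor}\label{HC}
For every diagram $\lambda$ and very general $x\in\grs$, the rational Hodge conjecture holds for $\Hess_{\lambda,x}$.
\end{cor}

\subsection{Proof of Theorem \ref{main}}
Fix $m$. By \cite[Proposition 1.13]{D}, an irreducible constituent of a polarizable variation on $\ars$ carries a polarizable complex variation, unique up to shift. Moreover the isotypic decomposition is one of variations, with constant Hodge structures on the multiplicity spaces. Our constituents $D_\alpha\otimes D_\beta$ are rational and absolutely irreducible. By uniqueness their variations are real, of suitable weights $\omega_{\alpha,\beta}$, and the polarizations are multiples of rational forms. So \eqref{mult} gives a decomposition of rational variations
\[
(R^k\pi_*\bQ|_{\ars})_{\chi_m}=\bigoplus_{|\alpha|=m,\ |\beta|=N-m}\bD_{\alpha,\beta}\otimes U^k_{\alpha,\beta}.
\]
Here $U^k_{\alpha,\beta}$ is constant, of weight $k-\omega_{\alpha,\beta}$ and dimension $\mu^k_{\alpha,\beta}$. Pairs which occur for no $k$ are omitted, and their terms below are zero.

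Since $L_r=(-1)^{r-1}\Lambda_r$, the character \eqref{monomial} cuts out the image of $e(\bi)\otimes e(\bj)$ in the $\chi_m$-eigenspace of $H^k_{\lim}$. Propositions \ref{weight=degree} and \ref{character}, with the symmetry of the graded dimensions, give
\[
\Theta[\bi,\bj]=\sum_{\alpha,\beta}\Bigl(\sum_k(-1)^kE(U^k_{\alpha,\beta})\,v^{\omega_{\alpha,\beta}}\Bigr)\dim_ve(\bi)D_\alpha\cdot\dim_ve(\bj)D_\beta,
\]
where $v^2=q_1q_2$. By \eqref{dual},
\[
\sum_k(-1)^kE(U^k_{\alpha,\beta})\,v^{\omega_{\alpha,\beta}}=\sum_{\bi,\bj}c_\alpha(\bi)\,c_\beta(\bj)\,\Theta[\bi,\bj].
\]
The right side is a function of $v$ alone. The $k$th term on the left is homogeneous of degree $k$ in $q_1,q_2$, so different terms cannot cancel. Hence $U^k_{\alpha,\beta}$ has a single Hodge type $(p,p)$, and the $k$th term is $\mu^k_{\alpha,\beta}(-v)^k$. This proves (1).

Every subspace of $U^k_{\alpha,\beta}$ is therefore a Hodge substructure. The Hodge filtration of $\bD_{\alpha,\beta}$ has the same dimensions as its limit, so Proposition \ref{weight=degree} gives its Hodge numbers. The $\binom Nm$ eigenspaces of $M$ in $V_{\alpha,\beta}$ are permuted by the permutation matrices, which act on the family. This proves (2).

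\subsection{Proof of Theorem \ref{occur}}\label{proof-occur}
Suppose that $V_{\alpha,\beta}$ occurs. By Theorem \ref{main}, $\Theta[\bi,\bj]\neq0$ for some orderings $\bi,\bj$ of the residues of $\alpha,\beta$. Reversing the indices preserves balanced monomials. So by Lemma \ref{cells}, both $\prod_rt_r^{i_r+r-1}$ and its product with $t_{m+1}\cdots t_N$ are balanced. A monomial $\prod t_r^{e_r}$ is balanced exactly when $\sum_r(-1)^{e_r+r-1}=\nu$, where $\nu\in\{0,1\}$ is the parity of $N$. Thus
\[
\sum_{r\leq m}(-1)^{i_r}\pm\sum_{r>m}(-1)^{i_r}=\nu
\]
for both signs. The excess of residue $0$ over residue $1$ is therefore $\nu$ for $\alpha$ and $0$ for $\beta$. This excess determines the $2$-core, and the stated condition follows.

For the converse, we first consider the diagram $\lambda_0$ defined by the conditions $xF_i\subset F_{i+1}$. An element $x\in\grs$ stabilizes no nonzero isotropic subspace, and hence no $F_i$ with $0<i<N$. So $F_i=\langle b,xb,\dots,x^{i-1}b\rangle$ for $0\neq b\in F_1$, as in \cite[Theorem 2.5]{CVX}. It follows that $\Hess_{\lambda_0,a}$ is the set of lines $\langle b\rangle$ with $Q(a^ib,b)=0$ for $0\leq i\leq N-2$. This set is a torsor under $M/\{\pm1\}$. Hence
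\begin{equation}\label{finite}
H^0(\Hess_{\lambda_0,a})\cong\bigoplus_{N-m\text{ even}}V_{(m),(N-m)}.
\end{equation}

We now use two results on $K^0$-equivariant perverse sheaves on the nilpotent cone of $\fg_1$, with complex coefficients. For this purpose we restrict to traceless operators.

The first is the block decomposition of Lusztig and Yun \cite[Theorem 0.6 and \S7]{LY}. A generic rational cocharacter of $K^0$ defines a Borel subgroup $B_K$ and a grading of $\fg_1$. As the cocharacter varies, the simple summands of the direct images of the constant sheaves on $K^0\times^{B_K}\fg_{1,\geq1}$ are the simple objects of one direct factor of the category. Their Fourier transforms are the simple summands of the direct images for the Hessenberg families with $\Sigma=\fg_{1,>-1}$. Let $\mathcal S$ be the set of irreducible representations of $\tB^0$ which occur in these families. It is stable under conjugation by $\tB$. The family for $\lambda_0$ is among them: take a cocharacter close to $\frac34(\frac{N-1}2,\frac{N-3}2,\dots,\frac{1-N}2)$.

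The second is the nearby cycle construction of \cite{GVX}, in the form used in \cite[\S4.1]{CVX2}. Let $R_m$ be the representation of $\tB$ induced from the regular module of $\cH_m\otimes\cH_{N-m}$. Then there is a perverse sheaf on the nilpotent cone whose Fourier transform is the IC extension of $R_m|_{\tB^0}$.

Together these give $R_m=R'\oplus R''$, where all $\tB^0$-composition factors of $R'$ lie in $\mathcal S$ and none of those of $R''$ do. This decomposition is unique, so it is $\tB$-stable. On $\chi_m$-eigenspaces it splits the regular module of $\cH_m\otimes\cH_{N-m}$ into two summands without a common composition factor. Each summand is therefore a sum of blocks.

Let $(\alpha,\beta)$ satisfy the condition of the theorem, and let $m=|\alpha|$. Then $N-m$ is even, and $D_\alpha\otimes D_\beta$ lies in the block of $D_{(m)}\otimes D_{(N-m)}$. By \eqref{finite} this block belongs to $R'$. So the constituents of $V_{\alpha,\beta}|_{\tB^0}$ lie in $\mathcal S$. For odd $N$, the element $-1\in K$ acts trivially on $V_{\alpha,\beta}$ and on $\Hess_{\lambda,a}$. For even $N$, the representation $H^*(\Hess_{\lambda,a})$ is induced from the cohomology of the Hessenberg variety for $K^0$. In both cases $V_{\alpha,\beta}$ occurs in some $H^*(\Hess_{\lambda,a})$.

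\subsection{Proof of Corollary \ref{HC}}
On a very general fiber, Hodge classes have finite monodromy orbits. So they lie in a sum of representations $V_{\alpha,\beta}$ with finite image. For these, the unipotent elements $g_r$ act trivially on $D_\alpha$ and $D_\beta$. By Theorem \ref{occur} they all appear in \eqref{finite}. It is thus enough to show that every monodromy equivariant map $H^0(\Hess_{\lambda_0,x})\to H^{2p}(\Hess_{\lambda,x})$ is induced by an algebraic correspondence.

By the decomposition theorem, such a map extends to a morphism of degree $2p$ between the two direct images on $\fg_1$. These morphisms are given by Borel--Moore homology classes on the fiber product $\Hess_{\lambda_0}\times_{\fg_1}\Hess_\lambda$, acting by convolution \cite[\S8.6]{CG}. The fiber product is a union of vector bundles over the $K^0$-orbits in $Z_\delta(Q)\times Z_\delta(Q)$. Each orbit is an affine bundle over a flag variety. So the Borel--Moore homology is spanned by algebraic cycles. Restricting these to the fiber over $x$ completes the proof.

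\section{Examples}\label{sec-examples}
In this section we evaluate the formula in a small case, locate the families of \cite{CVX} among ours, and describe the first summand which does not come from curves.

\subsection{An elliptic curve}
Let $N=3$, $\lambda=\emptyset$ and $Z=\widetilde Z_\emptyset$. Then $\cX_a$ is a double cover of a conic, branched at four points. The nonzero $A_w(\phi_\delta)$ and the corresponding $A_{w_0w}(\phi)$ are
\[
\begin{array}{c|ccc}
w&s_1s_2&s_2s_1&w_0\\\hline
A_w(\phi_\delta)&1+t_1t_2&1+t_2t_3&q-1-t_1t_2-t_2t_3\\
A_{w_0w}(\phi)&q-t_1&q+qt_1&1+t_1
\end{array}
\]
Hence $\Theta=(1+q)(1-t_1t_2t_3u_3)$. So $\Theta[010,\emptyset]=1+v^2$ and $\Theta[\emptyset,011]=-(1+v^2)$. We have $G(3)=f_0f_1f_0|0\rangle$ and $G(2,1)=(v+v^{-1})^{-1}f_1f_1f_0|0\rangle$. Theorem \ref{main} gives $H^0\cong H^2\cong V_{(3),\emptyset}$ and $H^1\cong V_{\emptyset,(2,1)}$. The equality $\dim_vD_{(2,1)}=v+v^{-1}$ gives $h^{1,0}=h^{0,1}=1$.

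\subsection{Complete intersections of quadrics}\label{dictionary}
Let $N$ be odd. Up to flag bundles, the intersection $X_{2l-1}$ of $2l-1$ quadrics in \cite{CVX} corresponds to the diagram generated by the box $(l-1,N-l)$, which is empty for $l=1$. Its double cover $\widetilde X_{2l-1}$ is ours with $c=l$. Adding the box $(l,l)$ gives $X_{2l}$. For $2l+1<N$, adding also $(l,l+1)$ gives a quadric bundle over $X_{2l}$ whose discriminant cover is $\widetilde X_{2l}$.

Let $C$ be the hyperelliptic curve $y^2=\prod_{r=1}^m(x-a_r)$. The reduced Burau representation at $-1$ has composition factors $H^1(C)$ and, for even $m$, the trivial module. Its $j$th exterior power is the Specht module of the hook $(m-j,1^j)$. For $2j<m$ this contains $D_{(m-j,j)}$ by James's regularization theorem \cite{J}. By induction on $j$, the module $D_{(m-j,j)}$ is the primitive part of $\wedge^jH^1(C)$. So, as representations of $\tB^0$,
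\[
E^N_{ij}\cong V_{(N-2i),(2i-j,j)},\qquad\widetilde E^N_{ij}\cong V_{(2i-1-j,j),(N+1-2i)}.
\]
Thus the summands in \cite{CVX} are those in which one partition has at most one part and the other at most two.

\subsection{Partitions with at least three parts}

\begin{prop}\label{nonabelian}
Let $\bD$ be as in Proposition \ref{weight=degree}, and suppose that $\alpha$ or $\beta$ has at least three parts. Then $\bD$ does not belong to the Tannakian category of variations generated by families of abelian varieties. This remains true after any generically finite base change.
\end{prop}
\begin{proof}
Suppose otherwise. The Lie algebra $\mathfrak s\subset\on{End}(D)$ of the algebraic monodromy group is a subvariation. It is a quotient of the corresponding Lie algebra for a family of abelian varieties. So it has only the types $(-1,1)$, $(0,0)$ and $(1,-1)$. By Proposition \ref{weight=degree} its limit has weights at most $2$, and its elements have no component of degree less than $-2$.

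Say $\alpha$ has at least three parts; the other case is the same. The word $\bi$ of its ladder monomial begins with $011000$, and $e(\bi)D_\alpha\neq0$ by \eqref{Ariki}. The elements $g_4-1$ and $g_5-1$ lie in $\mathfrak s$. By \eqref{BK}, the component of degree $-4$ of $[g_4,g_5]e(\bi)$ is a nonzero multiple of $[\psi_4,\psi_5]e(\bi)$. Since $i_4=i_5=i_6$, the space $e(\bi)D_\alpha$ is a module over the nil-Hecke algebra on three strands. There $\psi_4[\psi_4,\psi_5]=-\psi_4\psi_5\psi_4$, and this element acts nontrivially on every nonzero module. This is a contradiction.
\end{proof}

Let $N=7$ and $\lambda=\{(1,1),(1,2),(1,3),(1,4),(2,2)\}$. Then
\[
\Hess_{\lambda,x}=\{F\in Z_\delta(Q)\mid xF_1\subset F_3,\ xF_2\subset F_5\}
\]
has dimension four, and it is nonempty because it contains $\Hess_{\lambda_0,x}$. The canonical class of $Z_\delta(Q)$ is $z_1^5z_2^3z_3$. The determinant of the conormal bundle is $z_1^5z_2^3z_3z_4$, and $z_4$ is trivial on $Z_\delta(Q)$. So the fourfold has trivial canonical bundle, and $h^{4,0}\neq0$.

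Theorem \ref{occur} allows ten pairs $(\alpha,\beta)$ for $N=7$. Nine of them give representations $E^7_{ij}$ or $\widetilde E^7_{ij}$ with $j\leq2$, which cannot contribute to $H^{4,0}$. The tenth is $((4,2,1),\emptyset)$, so $V_{(4,2,1),\emptyset}$ occurs in $H^4$. The algorithm of \cite{LLT} gives
\[
\dim_vD_{(4,2,1)}=v^4+5v^2+9+5v^{-2}+v^{-4}.
\]
This summand therefore has rank $21$ and Hodge numbers $(1,5,9,5,1)$. By Proposition \ref{nonabelian} it cannot be expressed through the cohomology of families of curves.

\end{document}
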